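\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tabularx}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Int}{\mathrm{Int}}
\SetKwInput{KwHyperparameters}{Hyperparameters}

\title{\bf A Short Analysis of the Soft-Threshold Dikin Walk\\ via a Reflection of the Proposal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K\subseteq\R^d$ be a polytope with $m$ inequalities that lies in a ball of radius $R$, and let $f:K\to\R$ be convex. A theorem of Mangoubi and Vishnoi states that their soft-threshold Dikin walk, run from a $w$-warm start, is within total variation distance $\delta$ of $\pi\propto e^{-f}$ after $O((md+dL^2R^2)\log\frac w\delta)$ steps if $f$ is $L$-Lipschitz, and after $O((md+d\beta R^2)\log\frac w\delta)$ steps if $f$ is $\beta$-smooth. We give a short proof of both bounds. Earlier proofs show that the barrier's contribution to the logarithm of the Metropolis ratio is small with high probability. We never estimate its leading term: that term is an odd function of the proposed step, so it has a favorable sign for half of the proposals, and one such half serves two nearby starting points at once. The analysis of a step then comes down to one comparison of Gaussian densities, H\"older's inequality, and one use of Markov's inequality.
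\end{abstract}

\section{Introduction}

This paper concerns the following sampling task. The input is a bounded polytope $K:=\{\theta\in\R^d:A\theta\le b\}$, with $A\in\R^{m\times d}$ and $b\in\R^m$, and a value oracle for a convex function $f:K\to\R$. The output should be a point of $K$ whose law is close to $\pi\propto e^{-f}$. Bayesian posteriors with linear constraints and the exponential mechanism of differential privacy both lead to this task.

For $f\equiv0$, Kannan and Narayanan \cite{KN12} introduced the Dikin walk, whose steps are shaped by the Hessian of the log-barrier of $K$, and showed that it mixes in $O(md)$ steps from a warm start. Narayanan \cite{Nar16} studied a version with Gaussian steps, and Sachdeva and Vishnoi \cite{SV16} gave a simple proof for that version. Narayanan and Rakhlin \cite{NR17} treated Lipschitz and smooth $f$ by shrinking the whole step. Mangoubi and Vishnoi \cite{MV22} obtained a faster sampler by adding a multiple of the identity to the Hessian instead. Their ``soft-threshold'' Dikin walk is the one we study.

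The main difficulty in analyzing such a walk is that the Metropolis filter evaluates the Hessian at the random proposed point. In \cite{SV16} this is handled with properties of the volumetric barrier and the concentration of Gaussian polynomials. In \cite{MV22} those estimates are transferred to the regularized Hessian by writing it as a limit of log-barrier Hessians. Kook and Vempala \cite{KV24} abstracted the required estimates into three conditions on the metric, called strong, lower-trace and average self-concordance. These conditions underlie the analysis of regularized Dikin walks by Jiang and Chen \cite{JC24} and recent work on weighted barriers \cite{Kook26,CK26,Lu26}. For linear $f$, Chen and Kook \cite{CK26} also give an argument that avoids average self-concordance by controlling acceptance only at most points, at the price of a higher power of $\log\frac w\delta$.

We show that the theorem of \cite{MV22} needs none of this concentration analysis.

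\section{Our results}

Our contribution is a new proof of the main theorem of \cite{MV22}, which we state with explicit constants.

We write $\|v\|_M:=\sqrt{v^\top Mv}$ and $\|\mu-\pi\|_{\mathrm{TV}}:=\sup_S|\mu(S)-\pi(S)|$, and we use the same symbol for a distribution and its density. A distribution $\mu_0$ is \emph{$w$-warm} if $\mu_0\le w\pi$. A function is \emph{$\beta$-smooth} if its gradient is $\beta$-Lipschitz. The constant $\omega$ is such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations.

\begin{theorem}[Mixing of the soft-threshold Dikin walk; Theorem 2.1 of \cite{MV22}]\label{thm_main}
Suppose that $K=\{\theta\in\R^d:A\theta\le b\}$ has nonempty interior and lies in a ball of radius $R$. Let $f:K\to\R$ be convex and either $L$-Lipschitz, in which case set $\lambda:=L^2$, or $\beta$-smooth, in which case set $\lambda:=\beta$. Let $\pi\propto e^{-f}$ and $\delta\in(0,1)$. If Algorithm~\ref{alg} is run from a $w$-warm start with
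\begin{equation}\label{eq_parameters}
0<\alpha\le\frac1{10^3d},\qquad 0<\eta\le\frac1{10^3d\lambda},\qquad T\ge10^7\left(m\alpha^{-1}+R^2\eta^{-1}\right)\log\frac w\delta,
\end{equation}
then the law $\mu$ of its output satisfies $\|\mu-\pi\|_{\mathrm{TV}}\le\delta$. In particular, $O((md+dL^2R^2)\log\frac w\delta)$ steps suffice in the Lipschitz case, and $O((md+d\beta R^2)\log\frac w\delta)$ steps suffice in the smooth case. A step costs one evaluation of $f$ and $O(md^{\omega-1})$ arithmetic operations.
\end{theorem}

\noindent
The values of $\alpha,\eta,T$ chosen in \cite{MV22} satisfy \eqref{eq_parameters}. We outline the proof in Section~\ref{sec_overview} and give it in full in Section~\ref{sec_proof}. It quotes two classical results, both also quoted in \cite{MV22} and neither specific to the Dikin walk: the cross-ratio isoperimetric inequality, and the bound on mixing time in terms of conductance.

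\paragraph{Detailed comparison to earlier proofs.}
The substance of the theorem is that the one-step distributions from two nearby points overlap. The table lists the tools used for this in \cite{MV22}, including those it imports from \cite{SV16}, and what replaces them here.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\hline
Quantity & In \cite{MV22,SV16} & Here\\
\hline
Determinant ratio & Convexity and gradient bound for the volumetric barrier \cite{Vai96,VA93} & Concavity of $\log$ (Lemma~\ref{lem_compare})\\
Cubic term & Isserlis' formula, hypercontractivity & Not estimated\\
Quartic term, step length & Hypercontractivity, Hanson--Wright & One use of Markov's inequality\\
Two nearby proposals & Eigenvalue bounds, Gaussian relative entropy, Pinsker's inequality & Lemma~\ref{lem_compare} again, and the shift of a one-dimensional Gaussian\\
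Regularizer & Uniform limit of log-barrier Hessians & No separate argument\\
\hline
\end{tabularx}
\end{center}

\noindent
The later overlap arguments in \cite{KV24,JC24,Lu26} apply to more general metrics. They take average self-concordance as a hypothesis, and for the log-barrier this hypothesis is verified by estimating the cubic term.

Our argument also treats the Lipschitz and smooth cases together. This matters because a steep linear $f$ causes about half of all proposals to be rejected. The route through an acceptance probability close to $1$, which is the one taken in the overlap lemma of \cite{MV22}, is therefore not available for smooth $f$; see also the discussion in \cite{KV24}.

\paragraph{Ideas taken from earlier work.}
Lemmas~\ref{lem_cost}, \ref{lem_cross_ratio} and~\ref{lem_conductance} are standard and follow \cite{Lov99,KN12,MV22}. The expansion of $(1-t)^{-2}$ in Lemma~\ref{lem_compare} is that of \cite{SV16}, and the determinant bound there is an inequality of Ball and Barthe \cite{Ball89,Bar98}, which we reprove. The symmetry of the proposal has been used to handle the linear part of $f$ in \cite{MV22,ALPW24,KV24}. Working from whichever of two points has the smaller value of $f$ appears in \cite{ALPW24,Lu26}. What is new, to our knowledge, is that the same symmetry disposes of the terms coming from the barrier, and that it does so for both starting points at once (Lemma~\ref{lem_minorization}).

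\section{Overview of proof of Theorem \ref{thm_main}}\label{sec_overview}

We must find a set of destinations $z$ that the walk reaches with constant probability from each of two nearby points $x$ and $y$. Name the points so that $f(x)\le f(y)$, and write $z=x+h$.

\paragraph{Reflecting the proposal.}
Expand the logarithm of the Metropolis ratio for the move $x\to z$ in powers of $h$. The determinant contributes a linear term, the local norm contributes a cubic term, and a smooth $f$ contributes another linear term. What remains is controlled by a sum of squares and fourth powers, whose mean is immediate to compute. The linear and cubic terms add up to an odd function of $h$. Since $h$ and $-h$ are equally likely, this function is nonnegative for at least half of the proposals, however large it may be.

\paragraph{Using the same half for both points.}
This alone gives no overlap, because the half accepted from $x$ might be disjoint from the half accepted from $y$. So we expand the densities for the move $y\to z$ around $x$ as well. The odd function that appears is the same as before, up to a cross term that H\"older's inequality bounds by a constant. The target density causes no further loss, because $f(y)\ge f(x)$. Thus, on one set of Gaussian measure at least $\frac25$, the transition densities from $x$ and from $y$ dominate constant multiples of two nearby translates of the same Gaussian, and these translates overlap.

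\section{Extension to other potentials and barriers?}

Apart from convexity, the proof uses $f$ only through inequality \eqref{eq_growth} below. Hence Theorem~\ref{thm_main} also holds, with $\lambda=L^2+\beta$, when the convex function $f$ is the sum of an $L$-Lipschitz function and a $\beta$-smooth function.

On the other hand, Lemma~\ref{lem_compare} relies on the explicit form of the log-barrier. We leave open whether reflection also shortens the analysis of the weighted barriers in \cite{CK26,Lu26}.

\section{Algorithm}

Let $a_1^\top,\dots,a_m^\top$ be the rows of $A$, which we may assume are nonzero. For $\theta\in\Int(K)$, the interior of $K$, define
\[
\Phi(\theta):=\alpha^{-1}\sum_{i=1}^m\frac{a_ia_i^\top}{(b_i-a_i^\top\theta)^2}+\eta^{-1}I_d,
\qquad
\gamma_\theta(h):=c_d\sqrt{\det\Phi(\theta)}\;e^{-\frac12\|h\|_{\Phi(\theta)}^2},
\]
where the constant $c_d$ makes $\gamma_\theta$ the density of $N(0,\Phi(\theta)^{-1})$. Algorithm~\ref{alg} is the walk of \cite{MV22}.\footnote{The acceptance rule displayed in \cite{MV22} omits the factor $\frac12$ in the Gaussian exponent. We use the Metropolis ratio itself, as the proof of reversibility in that paper does.}

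\begin{algorithm}[ht]
\caption{Soft-threshold Dikin walk \cite{MV22}}\label{alg}
\KwIn{$A$, $b$, a value oracle for $f$, and a starting point $\theta\in\Int(K)$.}
\KwHyperparameters{$\alpha,\eta>0$ and $T\in\mathbb N$.}
\For{$t=1,\dots,T$}{
Draw $h\sim\gamma_\theta$ and set $z\leftarrow\theta+h$\;
If $z\in\Int(K)$, set $\theta\leftarrow z$ with probability $\frac12\min\left\{1,\ e^{f(\theta)-f(z)}\,\gamma_z(h)/\gamma_\theta(h)\right\}$\;
}
Output $\theta$\;
\end{algorithm}

Let $P_\theta$ be the law of one step from $\theta$. It consists of an atom of mass at least $\frac12$ at $\theta$, so the walk is lazy, and a part with density $\frac12p(\theta,\cdot)$ on $\Int(K)$, where
\begin{equation}\label{eq_density}
p(\theta,z):=\min\left\{\gamma_\theta(z-\theta),\ e^{f(\theta)-f(z)}\gamma_z(z-\theta)\right\}.
\end{equation}
Each $\gamma_\theta$ is even, so $e^{-f(\theta)}p(\theta,z)$ is symmetric in $\theta$ and $z$. Hence the walk is reversible with respect to $\pi$.

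\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Throughout, $\alpha$ and $\eta$ satisfy \eqref{eq_parameters}, and $\nu:=m\alpha^{-1}+R^2\eta^{-1}\ge1$.

\subsection{Bounding the number of arithmetic operations}

As usual, square roots, exponentials and scalar random draws have unit cost.

\begin{lemma}\label{lem_cost}
A step of Algorithm~\ref{alg} takes $O(md^{\omega-1})$ operations and one new evaluation of $f$.
\end{lemma}

\begin{proof}
Since $K$ is bounded, $m\ge d$. Forming $\Phi(\theta)$ takes $\lceil m/d\rceil$ products of $d\times d$ matrices. A Cholesky factorization $\Phi(\theta)=CC^\top$ and the inverse of $C$ take $O(d^\omega)$ operations, by the usual recursion on Schur complements \cite{BH74}. They give $\det\Phi(\theta)$ and the proposal $h=(C^{-1})^\top\xi$, where $\xi\sim N(0,I_d)$. The matrix $\Phi(z)$ is treated in the same way, and everything else takes $O(md)$ operations. The value $f(\theta)$ is stored, so only $f(z)$ is new.
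\end{proof}

\subsection{Bounding the step size}

For distinct $x,y\in\Int(K)$, let $x',y'$ be the ends of the chord of $K$ through them, in the order $x',x,y,y'$. The \emph{cross-ratio distance}
\[
\sigma(x,y):=\frac{\|x-y\|_2\,\|x'-y'\|_2}{\|x'-x\|_2\,\|y-y'\|_2}
\]
is symmetric in $x$ and $y$.

\begin{lemma}\label{lem_cross_ratio}
For distinct $x,y\in\Int(K)$ we have $\|y-x\|_{\Phi(x)}\le\sqrt\nu\,\sigma(x,y)$.
\end{lemma}

\begin{proof}
Let $v:=(y-x)/\sigma(x,y)$. By the definition of $\sigma$, the length of $v$ is at most $\|x'-x\|_2$ and at most $\|y-y'\|_2\le\|x-y'\|_2$. So both $x-v$ and $x+v$ lie in $K$. This gives $|a_i^\top v|\le b_i-a_i^\top x$ for all $i$, and $\|v\|_2\le R$. Hence $\|v\|_{\Phi(x)}^2\le\nu$.
\end{proof}

\subsection{Bounding the transition density}

In this subsection, fix $x\in\Int(K)$. To each $v\in\R^d$ associate the vector $\hat v\in\R^m$ with entries
\[
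\hat v_i:=\frac{a_i^\top v}{\sqrt\alpha\,(b_i-a_i^\top x)}.
\]
Moving from $x$ to $x+v$ multiplies the slack of the $i$th inequality by $1-\sqrt\alpha\,\hat v_i$. So if $\sqrt\alpha\,\|\hat v\|_\infty\le\frac12$, then $x+v\in\Int(K)$ and
\begin{equation}\label{eq_norm}
\|k\|_{\Phi(x+v)}^2=\sum_{i=1}^m\frac{\hat k_i^2}{(1-\sqrt\alpha\,\hat v_i)^2}+\eta^{-1}\|k\|_2^2\qquad\text{for all }k\in\R^d.
\end{equation}
For $h\sim\gamma_x$, let $\tau_i:=\E\,\hat h_i^2$. Taking $v=0$ in \eqref{eq_norm} shows that $\hat h_i$ is a linear form of norm at most $1$ in the standard Gaussian vector $\Phi(x)^{1/2}h$. Together with $\E\|h\|_{\Phi(x)}^2=d$, this gives
\begin{equation}\label{eq_tau}
0\le\tau_i\le1,\qquad\sum_i\tau_i+\eta^{-1}\E\|h\|_2^2=d.
\end{equation}
Finally, set $g:=0$ in the Lipschitz case and $g:=\nabla f(x)$ in the smooth case. Since $L\|h\|_2\le\frac12+\frac12L^2\|h\|_2^2$, in both cases
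\begin{equation}\label{eq_growth}
f(x+h)-f(x)\le g^\top h+\tfrac12+\tfrac\lambda2\|h\|_2^2\qquad\text{whenever }x+h\in K.
\end{equation}

\begin{lemma}[Comparison of Gaussian densities]\label{lem_compare}
If $\sqrt\alpha\,\|\hat v\|_\infty\le\frac12$, then for all $k\in\R^d$,
\[
\log\frac{\gamma_{x+v}(k)}{\gamma_x(k)}\ \ge\ \sqrt\alpha\sum_i\hat v_i(\tau_i-\hat k_i^2)-4\alpha\sum_i\hat v_i^2\hat k_i^2.
\]
\end{lemma}

\begin{proof}
Let $t_i:=\sqrt\alpha\,\hat v_i$ and $r_i:=(1-t_i)^{-2}$. Since $|t_i|\le\frac12$,
\[
\log r_i\ge2t_i\qquad\text{and}\qquad r_i-1=2t_i+\frac{2t_i^2}{1-t_i}+\frac{t_i^2}{(1-t_i)^2}\le2t_i+8t_i^2.
\]
Choose a basis $e^1,\dots,e^d$ that is orthonormal for $\Phi(x)$ and orthogonal for $\Phi(x+v)$. Then $\sum_j\xi_je^j\sim\gamma_x$ for $\xi\sim N(0,I_d)$, so $\tau_i=\sum_j(\hat e^j_i)^2$. By \eqref{eq_norm}, $\|e^j\|^2_{\Phi(x+v)}$ is a convex combination of $r_1,\dots,r_m$ and $1$, in which $r_i$ has weight $(\hat e_i^j)^2$. By concavity of the logarithm,
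\[
\log\frac{\det\Phi(x+v)}{\det\Phi(x)}=\sum_j\log\|e^j\|_{\Phi(x+v)}^2\ge\sum_{j}\sum_i(\hat e^j_i)^2\log r_i\ge2\sum_i\tau_it_i.
\]
Also by \eqref{eq_norm},
\[
\|k\|_{\Phi(x+v)}^2-\|k\|_{\Phi(x)}^2=\sum_i(r_i-1)\hat k_i^2\le\sum_i(2t_i+8t_i^2)\hat k_i^2.
\]
Subtract the last display from the one before it, and divide by $2$.
\end{proof}

\begin{lemma}[A common set of accepted proposals]\label{lem_minorization}
There is a set $G\subseteq\R^d$ with $\gamma_x(G)\ge\frac25$ and $x+G\subseteq\Int(K)$ that has the following property. If $y=x+u\in\Int(K)$ satisfies $\|u\|_{\Phi(x)}\le\frac12$ and $f(y)\ge f(x)$, then
\[
p(y,x+h)\ \ge\ e^{-1}\gamma_x(h-u)\qquad\text{for all }h\in G.
\]
\end{lemma}

\begin{proof}
Define
\[
W(h):=\|\hat h\|_4^4+\eta^{-1}\|h\|_2^2,\qquad\psi(h):=\sqrt\alpha\sum_i\hat h_i(\tau_i-\hat h_i^2),
\]
\[
G:=\{h\in\R^d:\ W(h)\le16d\ \text{ and }\ \psi(h)\ge g^\top h\}.
\]
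By \eqref{eq_tau}, $\E\,W(h)=3\sum_i\tau_i^2+\eta^{-1}\E\|h\|_2^2\le3d$, so Markov's inequality gives $\gamma_x(W\le16d)\ge\frac{13}{16}$. The function $W$ is even and $\psi(h)-g^\top h$ is odd, so $G\cup(-G)=\{W\le16d\}$. As $\gamma_x$ is even, $\gamma_x(G)\ge\frac{13}{32}>\frac25$.

Now let $h\in G$, $z:=x+h$, and $k:=z-y=h-u$. We have
\[
\|\hat h\|_4\le2d^{1/4},\qquad\|\hat u\|_4\le\|\hat u\|_2\le\tfrac12,\qquad\|\hat k\|_4\le3d^{1/4},\qquad\|\tau\|_2\le\sqrt d.
\]
For both $v=u$ and $v=h$, it follows that $\sqrt\alpha\,\|\hat v\|_\infty\le2\sqrt{\alpha d}\le\frac12$. So $z\in\Int(K)$, and Lemma~\ref{lem_compare} applies to both. H\"older's inequality bounds the terms that arise:
\begin{align*}
\sum_i\hat v_i^2\hat k_i^2&\le\|\hat v\|_4^2\,\|\hat k\|_4^2\le36d,\\
\Big|\sum_i\hat u_i(\tau_i-\hat k_i^2)\Big|&\le\|\hat u\|_2\left(\|\tau\|_2+\|\hat k\|_4^2\right)\le5\sqrt d,\\
\Big|\sum_i\hat h_i(\tau_i-\hat k_i^2)-\frac{\psi(h)}{\sqrt\alpha}\Big|=\Big|\sum_i\hat u_i\hat h_i(\hat h_i+\hat k_i)\Big|&\le\|\hat u\|_2\,\|\hat h\|_4\,\|\hat h+\hat k\|_4\le5\sqrt d.
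\end{align*}
The equality in the last line uses $\hat h_i^2-\hat k_i^2=\hat u_i(\hat h_i+\hat k_i)$. Since $\alpha d\le10^{-3}$, we have $5\sqrt{\alpha d}+144\alpha d\le\frac13$. Lemma~\ref{lem_compare}, with $v=u$ and with $v=h$, therefore gives
\[
\log\frac{\gamma_y(k)}{\gamma_x(k)}\ge-\frac13\qquad\text{and}\qquad\log\frac{\gamma_z(k)}{\gamma_x(k)}\ge\psi(h)-\frac13\ge g^\top h-\frac13.
\]
By \eqref{eq_growth} and $\|h\|_2^2\le16d\eta$,
\[
f(z)-f(y)\le f(z)-f(x)\le g^\top h+\tfrac12+8\lambda\eta d\le g^\top h+\tfrac23.
\]
Thus $\gamma_y(k)$ and $e^{f(y)-f(z)}\gamma_z(k)$ are both at least $e^{-1}\gamma_x(k)$. By \eqref{eq_density}, so is $p(y,z)$.
\end{proof}

\subsection{Bounding the conductance}

Let $\Delta:=1/(2\sqrt\nu)$.

\begin{lemma}[Overlap]\label{lem_overlap}
If $x,y\in\Int(K)$ are distinct and $\sigma(x,y)\le\Delta$, then
\[
\int_{\Int(K)}\min\{p(x,z),p(y,z)\}\,\mathrm dz\ge\frac1{14}.
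\]
\end{lemma}

\begin{proof}
The statement is symmetric in $x$ and $y$, so assume $f(x)\le f(y)$. By Lemma~\ref{lem_cross_ratio}, $u:=y-x$ satisfies $\|u\|_{\Phi(x)}\le\frac12$. Apply Lemma~\ref{lem_minorization} to $y$, and to $x$ itself. The integral is then at least
\[
e^{-1}\int_G\min\{\gamma_x(h),\gamma_x(h-u)\}\,\mathrm dh\ \ge\ e^{-1}\left(\tfrac25-\|\gamma_x-\gamma_x(\cdot-u)\|_{\mathrm{TV}}\right).
\]
The two Gaussians have the same covariance, so their distance is $\mathbb P(|\zeta|\le\frac12\|u\|_{\Phi(x)})$ for $\zeta\sim N(0,1)$. This is at most $\frac15$, because the density of $\zeta$ is below $\frac25$. Finally, $\frac1{5e}>\frac1{14}$.
\end{proof}

For measurable $S\subseteq\Int(K)$, write $S^c:=\Int(K)\setminus S$ and $Q(S):=\int_SP_\theta(S^c)\,\pi(\theta)\,\mathrm d\theta$. The \emph{conductance} is $\phi:=\inf\{Q(S)/\pi(S):0<\pi(S)\le\frac12\}$. These are the two results that we quote.

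\begin{theorem}[Lov\'asz and Vempala; Theorem 2.5 of \cite{LV07}]\label{thm_isoperimetry}
Let $\pi$ be a log-concave probability density on a convex body $K$. If $S_1,S_2\subseteq\Int(K)$ are disjoint measurable sets, and $\sigma(x,y)\ge t$ for all $x\in S_1$ and $y\in S_2$, then $\pi(K\setminus(S_1\cup S_2))\ge t\,\pi(S_1)\,\pi(S_2)$.
\end{theorem}

\begin{theorem}[Lov\'asz and Simonovits; Corollary 1.5 of \cite{LS93}]\label{thm_mixing}
Consider a lazy Markov chain that is reversible with respect to $\pi$ and has conductance $\phi$. Its law $\mu_T$ after $T$ steps from a $w$-warm start satisfies $\|\mu_T-\pi\|_{\mathrm{TV}}\le\sqrt w\,(1-\phi^2/2)^T$.
\end{theorem}

\begin{lemma}\label{lem_conductance}
The conductance of Algorithm~\ref{alg} satisfies $\phi\ge1/(2000\sqrt\nu)$.
\end{lemma}

\begin{proof}
Let $0<\pi(S)\le\frac12$. By reversibility, $Q(S)=Q(S^c)=:Q$. We may assume that $Q\le\pi(S)/112$, since otherwise $Q/\pi(S)$ already exceeds the claimed bound. Let
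\[
S_1:=\{x\in S:P_x(S^c)<\tfrac1{56}\},\qquad S_2:=\{y\in S^c:P_y(S)<\tfrac1{56}\}.
\]
Each of $S\setminus S_1$ and $S^c\setminus S_2$ has $\pi$-measure at most $56Q\le\pi(S)/2$. So $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge\frac14$. For $x\in S_1$ and $y\in S_2$,
\[
\int_{\Int(K)}\min\{p(x,z),p(y,z)\}\,\mathrm dz\le2P_x(S^c)+2P_y(S)<\frac1{14},
\]
so $\sigma(x,y)>\Delta$ by Lemma~\ref{lem_overlap}. Theorem~\ref{thm_isoperimetry} now gives
\[
112\,Q\ge\pi(K\setminus(S_1\cup S_2))\ge\Delta\,\pi(S)/8,
\]
that is, $Q/\pi(S)\ge1/(1792\sqrt\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_conductance} and \eqref{eq_parameters}, $T\phi^2/2\ge T/(8\cdot10^6\,\nu)\ge\log\frac w\delta$. Since $w\ge1$, Theorem~\ref{thm_mixing} gives
\[
\|\mu-\pi\|_{\mathrm{TV}}\le\sqrt w\,e^{-T\phi^2/2}\le\delta.
\]
When $\alpha$ and $\eta$ are within constant factors of their upper bounds in \eqref{eq_parameters}, we have $\nu=O(md+d\lambda R^2)$. Taking $\lambda=L^2$ and $\lambda=\beta$ gives the two stated bounds on the number of steps. Lemma~\ref{lem_cost} gives the cost of a step.
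\end{proof}

\end{document}
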